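# The Approximability of Nash Social Welfare for Every Set of Values

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of indivisible goods among agents with additive valuations whose values for single goods come from a finite set $V$. For every $V$, we determine how well Nash social welfare can be approximated, up to an absolute constant in the exponent. We define an explicit number $\Delta(V)\in[0,1]$ and give a polynomial-time $e^{7\Delta(V)}$-approximation that allows arbitrary entitlements. We also show that a ratio below $e^{\kappa\Delta(V)}$ is NP-hard to achieve even with equal entitlements, where $\kappa>0$ does not depend on $V$. For the values $\{1,p\}$, the best possible ratio is $1+\Theta(\|2p\|/p^2)$, where $\|\cdot\|$ is the distance to the nearest integer. When $\Delta(V)=0$ the algorithm is exact. This extends the known algorithms for integral and half-integral 2-value instances to agents with different entitlements.

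## 1 Introduction

Nash social welfare (NSW), the geometric mean of the agents' utilities, is a standard objective for dividing indivisible goods. Under additive valuations its maximizers are Pareto-optimal and envy-free up to one good [9]. When only two values occur, they are even envy-free up to any good [4]. Maximizing NSW is APX-hard [18], so it is natural to ask which restrictions on the values make the problem easier, and by how much.

For equal entitlements, the border of exact tractability is known. There are polynomial-time algorithms for the values $\{0,1\}$ [7], for $\{1,p\}$ with $p$ an integer [1, 2], and for $\{1,p\}$ with $2p$ an integer [3, 20]. Every other set of at least two values is APX-hard [2, 13].

Much less is known about the ratios achievable on the hard side of this border. For $\{1,p\}$, Akrami et al. [1] round $p$ to an integer, which gives ratio $1+O(\|p\|/p)$. Ratios $1.061$ [15] and $1.0345$ [2] hold for all $p$, and [2] proves hardness within $1.000015$ at $p=5/4$. These results do not tell us how approximability depends on the values. The algorithms for two positive values also assume equal entitlements.

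We settle both points. For $p>1$ let
$$d(p)=\frac{\|2p\|}{p^2}.$$
For a finite set $V$ of non-negative rationals, let $\Delta(V)$ be the largest of the numbers
$$d(b/a)\quad(0<a<b\text{ in }V),\qquad\qquad \min\Big\{1-\frac ab,\ 1-\frac bc\Big\}\quad(a<b<c\text{ in }V),$$
and let $\Delta(V)=0$ if there are none. A *$V$-instance* is an additive instance in which every value of a single good lies in $V$.

**Theorem 1.** *There is an absolute constant $\kappa>0$ such that the following holds for every finite $V\subseteq\mathbb Q_{\ge0}$.*

*(a) NSW in $V$-instances with arbitrary entitlements can be approximated within $e^{7\Delta(V)}$ in polynomial time. In particular, it can be maximized exactly if $\Delta(V)=0$.*

*(b) If $\Delta(V)>0$, it is NP-hard to approximate NSW in $V$-instances within any factor below $e^{\kappa\Delta(V)}$, even with equal entitlements.*

Unless P = NP, the logarithm of the best ratio is therefore $\Theta(\Delta(V))$, with constants independent of $V$. Some examples follow, with $0<\delta\le1$.

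| Values | Best ratio |
|---|---|
| $\{1,p\}$ | $1+\Theta(\lVert 2p\rVert/p^2)$ |
| $\{0,1,1+\delta\}$ or $\{1,2,2+\delta\}$ | $1+\Theta(\delta)$ |
| any set containing $a<b<c$ with $b\ge2a$ and $c\ge2b$ | $1+\Theta(1)$ |

For two values, rounding $p$ to the nearest half-integer and applying [3] guarantees an error of order $\|2p\|/p$. Theorem 1 improves this by a factor of $p$ and shows that the new order is optimal. It also shows that entitlements affect neither the border of exact tractability nor the order of the error.

The theorem does not determine the optimal constants. It does not improve the best ratio for unrestricted additive valuations, or the bound $1.0345$ for the worst choice of $p$. The set $V$ is fixed, and the exponent of the running time depends on it.

### 1.1 Our Techniques

The main case is $V=\{1,p\}$. As in [1], we view an allocation as a bipartite graph with heavy and light edges. Once the heavy edges are chosen, the agents interact only through the total number of goods that they use.

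**Pricing the goods.** We replace this constraint by a price per good. An agent's best payoff is then a function of her number of heavy edges. We show that this function is within $d(p)$ of one that has a parity pattern followed by a concave tail. The error is this small because we perturb the value of a light good, and the payoff is almost flat in the number of light goods near its maximum. Functions of this shape can be optimized by weighted matching.

**Restoring the number of goods.** We find two nearby prices at which the agents use too many and few enough goods, respectively. We then walk from one solution to the other along alternating paths.

**Exact optimization.** When $2p$ is an integer, an improving exchange may involve many agents. We show that it needs to change only a bounded amount of utility. Local search over utility vectors is therefore exact.

**Hardness.** Both lower bounds come from 3-dimensional matching. For two values, we choose the supply of light goods so that having zero or three heavy edges is better, by $\Omega(d(p))$, than having one or two. This works for every $p$, regardless of its denominator.

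Several tools are borrowed. Parity gadgets come from factor theory [10], and parity-constrained matching was applied to NSW in [3, 20]. Interpolating between Lagrangian solutions follows work on budgeted matching [8]. Sign-compatible decompositions and their use in local search come from the theory of Graver bases [16, 17]. Our three-value reduction adapts the construction of Lenstra, Shmoys and Tardos [19]. Its agents choose between one large good and two smaller ones, as agents in [13] do.

### 1.2 Further Related Work

For unrestricted additive valuations, the ratio $e^{1/e}$ of [6] was recently improved by a very small constant [23]. With entitlements, Feng and Li [12] obtain $e^{1/e}+\varepsilon$. Hardness is known within $\sqrt{8/7}$ [14], and within about $1.0761$ through a reduction from Unique Games [24]. Binary instances with entitlements are tractable [22]. The complexity of max-min allocation for three values is studied in [13, 25].

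## 2 Preliminaries

There are $n$ agents and $m\ge n$ goods; with fewer goods the optimum is zero. Agent $i$ has an additive utility function $u_i$ and a rational *entitlement* $w_i>0$, given in binary, with $\sum_iw_i=1$. We maximize
$$\mathrm{NSW}(A)=\prod_iu_i(A_i)^{w_i}$$
and write $F^*$ for the logarithm of the optimum. Scaling all values by a common factor does not affect approximation ratios.

### 2.1 Utility Graphs and Profiles

In Sections 2.1 to 6 the values are $1$ and $p>1$. An edge between an agent and a good is *heavy* if the value is $p$, and *light* otherwise. A *heavy-only allocation* is a set of heavy edges that contains each good at most once. A vector $h\in\mathbb Z_{\ge0}^n$ is *realizable* if it lists the agents' degrees in some heavy-only allocation.

**Definition 1.** A *profile* is a pair $P=(h,\ell)$ such that $h$ is realizable, $\ell\in\mathbb Z^n_{\ge0}$, and all *utilities* $x_i=ph_i+\ell_i$ are positive. Its *size* is $|P|=\sum_i(h_i+\ell_i)$, and its *value* is $F(P)=\sum_iw_i\ln x_i$. It is *feasible* if $|P|\le m$ and *full* if $|P|=m$.

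A feasible profile yields an allocation with $\ln\mathrm{NSW}\ge F(P)$: realize $h$, and give each agent $i$ any $\ell_i$ further goods. Conversely, an optimal allocation of all goods yields a full profile of value $F^*$. It thus suffices to optimize over feasible profiles.

### 2.2 Alternating Paths

Let $A,A'$ be heavy-only allocations with degree vectors $h,h'$. At every vertex of the symmetric difference $A\oplus A'$, pair as many $A$-edges as possible with $A'$-edges. This splits $A\oplus A'$ into edge-disjoint alternating paths and cycles, which may revisit agents.

Agent $i$ is an end of exactly $|h_i'-h_i|$ of the paths. Flipping any set of paths in $A$ gives a heavy-only allocation, and each flipped path that ends at $i$ moves her degree one step from $h_i$ towards $h'_i$. A path between two agents raises one degree and lowers the other.

### 2.3 Cited Results

We use the following facts.

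**(F1)** A maximum-weight matching among those that cover a prescribed vertex set can be computed in polynomial time [11].

**(F2)** For fixed $r$, consider a number $\beta_0+\sum_{j=1}^r\beta_j\ln\alpha_j$, where the $\beta_j$ and $\alpha_j>0$ are rationals of at most $b$ bits. If it is nonzero, its absolute value is at least $2^{-\mathrm{poly}(b)}$ [5]. Its sign can therefore be computed in polynomial time.

**(F3)** For every $\varepsilon>0$, NSW with additive valuations and arbitrary entitlements has a polynomial-time $(e^{1/e}+\varepsilon)$-approximation [12].

**(F4)** There are constants $B$ and $\gamma>0$ for which the following is NP-hard [21]. We are given disjoint sets $X,Y,Z$ of size $q$ and a set $T\subseteq X\times Y\times Z$ in which every element occurs at most $B$ times. We must distinguish the case that $T$ contains $q$ disjoint triples from the case that it contains at most $(1-\gamma)q$ disjoint triples.

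In (F4) we may assume that every element occurs, so that $q\le|T|\le Bq$.

## 3 Properties of an Optimal Bundle

Suppose that every good costs $\lambda>0$. Consider an agent with entitlement $w$, and put $U=w/\lambda$. The function
$$g_U(x)=\ln x-x/U,\qquad g_U(0)=-\infty,$$
is strictly concave and has its maximum at $U$. The agent's payoff from $h$ heavy and $\ell$ light goods is
$$w\ln(ph+\ell)-\lambda(h+\ell)=w\,g_U(ph+\ell)+\lambda(p-1)h.\tag{1}$$

For $\alpha>0$ define
$$G^\alpha_U(h)=\max_{\ell\in\mathbb Z_{\ge0}}g_U(ph+\alpha\ell).$$
Since $g_U$ increases up to $U$ and decreases afterwards, a maximizing $\ell$ and the point $x=ph+\alpha\ell$ satisfy
$$x>U-\alpha,\qquad\text{and}\qquad x<U+\alpha\ \text{ if }\ell\ge1.\tag{2}$$

The true problem involves $G_U=G^1_U$. Let $p_0\ge1$ be a multiple of $1/2$ nearest to $p$, and let $\theta=p/p_0$. We approximate $G_U$ by
$$\widehat G_U=\begin{cases}G_U&\text{if }U\le p,\\ G_U^\theta&\text{if }U>p.\end{cases}$$
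We drop the subscript $U$ in the rest of this section.

**Lemma 1.** *$|\widehat G(h)-G(h)|\le d(p)$ for all $h\ge0$.*

*Proof.* We may assume $U>p$. Let $\delta=|p-p_0|=\|2p\|/2\le1/4$. Since $p/p_0\le5/4$, both $|\theta-1|=\delta/p_0$ and $|1/\theta-1|=\delta/p$ are at most $5\delta/(4p)$.

Let $(\alpha,\beta)$ be $(1,\theta)$ or $(\theta,1)$. We show that $G^\beta(h)\ge G^\alpha(h)-d(p)$. Let $x=ph+\alpha\ell$ attain $G^\alpha(h)$. If $\ell=0$, the same point is available for $\beta$.

Otherwise $|x-U|<\alpha$ by (2). Write $ph+\beta\ell=(1+y)x$. Then $|y|\le|\beta-\alpha|/\alpha$, so both $|y|$ and $\alpha|y|$ are at most $5\delta/(4p)<1/2$. Using $\ln(1+y)\ge y-y^2$, we get
$$g((1+y)x)-g(x)\ \ge\ y\Big(1-\frac xU\Big)-y^2\ \ge\ -\frac{5\delta}{4p^2}-\frac{25\delta^2}{16p^2}\ \ge\ -\frac{2\delta}{p^2}=-d(p).\qquad\square$$

**Lemma 2.** *There are an integer $0\le t<U/p+1$ and a number $\eta\ge0$ with the following properties.*

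*(a) For $0\le h\le t$, the value $\widehat G(h)$ is $\widehat G(t)$ if $t-h$ is even, and $\widehat G(t)-\eta$ if $t-h$ is odd.*

*(b) The increments $\sigma_j=\widehat G(t+j)-\widehat G(t+j-1)$, for $j\ge1$, are non-increasing.*

*(c) If $t\ge1$, then $\sigma_1\le-\eta$.*

*Proof.* First let $U\le p$, and take $t=\eta=0$. For $h\ge1$ we have $G(h)=g(ph)$, which is concave in $h$. Moreover,
$$G(0)+G(2)-2G(1)\le g(U)+g(2p)-2g(p)=\ln(2U/p)-1<0.$$
This proves the lemma in this case.

Now let $U>p$. Put $k=2p_0$, an integer that is at least 2, and let
$$\Lambda_h=\{ph+\theta\ell:\ell\in\mathbb Z_{\ge0}\}.$$
Since $2p=k\theta$, we have $\Lambda_{h+2}\subseteq\Lambda_h$.

Let $t$ be the largest maximizer of $\widehat G$, and let $x^*=pt+\theta\ell^*$ attain $\widehat G(t)$. By the choice of $t$, we have $x^*\notin\Lambda_{t+2}$. Hence $\ell^*\le k-1$, and (2) gives
$$p(t+2)\ge x^*+\theta>U.\tag{3}$$
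If $t\ge1$, then $p(t-1)<U$. Otherwise we would have $\widehat G(t-1)=g(p(t-1))>g(pt)=\widehat G(t)$.

*Parts (a) and (c).* We may assume $t\ge1$. Put $\eta=\widehat G(t)-\widehat G(t-1)$. If $t-h$ is even, then $\Lambda_h\supseteq\Lambda_t$, so $\widehat G(h)=\widehat G(t)$. If $t-h$ is odd, then $\Lambda_h$ consists of $\Lambda_{t-1}$ and of points below $p(t-1)<U$. Hence $\widehat G(h)=\widehat G(t-1)$. Part (c) follows from $\Lambda_{t+1}\subseteq\Lambda_{t-1}$.

*Part (b).* By (3), $\widehat G(h)=g(ph)$ for $h\ge t+2$. It remains to show that
$$\widehat G(h)+\widehat G(h+2)\le2\widehat G(h+1)\qquad\text{for }h\in\{t,t+1\}.$$
The value $\widehat G(h)$ is attained at a point $x=ph+\theta\ell$ with $\ell\le k-1$. For $h=t$ we saw this above. For $h=t+1$, the choice $\ell=\lceil k/2\rceil\le k-1$ already gives a point beyond $U$, by (3).

Let $y=p(h+2)$. Then $y>x$ and $y\in\Lambda_h$, so $\widehat G(h+2)=g(y)\le g(x)$. The point
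$$z=p(h+1)+\theta\lfloor\ell/2\rfloor\in\Lambda_{h+1}$$
satisfies $x\le z\le(x+y)/2$. By concavity and $g(x)\ge g(y)$, we have $g(z)\ge(g(x)+g(y))/2$. $\square$

## 4 Algorithm

The algorithm has a parameter $\varepsilon\in(0,1)$ and works in three phases.

### Phase 1: Guessing the large agents

Call agent $i$ *large* if $w_i>\varepsilon$, and *small* otherwise. There are fewer than $1/\varepsilon$ large agents, and we try all values of $(h_i,\ell_i)$ for them. If there are no small agents, we only test the guess for feasibility. Otherwise let $\bar w\le\varepsilon$ be the largest entitlement of a small agent.

From now on, all degree vectors and profiles agree with the guess. We discard a guess if one of the steps below cannot be carried out.

### Phase 2: Searching for a price

For a price $\lambda$, put $U_i=w_i/\lambda$ for each small agent, and define
$$L_\lambda(P)=F(P)-\lambda(|P|-m).$$
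For realizable $h$, let $P_\lambda(h)$ be the profile in which every small agent chooses $\ell_i$ to maximize (1). Then
$$L_\lambda(P_\lambda(h))=c_\lambda+\sum_{i\text{ small}}\big(w_iG_{U_i}(h_i)+\lambda(p-1)h_i\big),$$
where $c_\lambda$ does not depend on $h$. Let $\widehat L_\lambda(h)$ be the same expression with $\widehat G$ in place of $G$. By Lemma 1,
$$|\widehat L_\lambda(h)-L_\lambda(P_\lambda(h))|\le d(p).\tag{4}$$

We optimize $\widehat L_\lambda$ in a weighted graph $\Gamma_\lambda$. Its vertices are the goods and some *slots*. Each slot belongs to an agent and is joined to all goods that are heavy for her.

- A large agent $i$ has $h_i$ *fixed slots*. Their edges have weight 0.
- A small agent $i$ takes $t,\eta,\sigma_j$ from Lemma 2 with $U=U_i$. She has $t$ *inner slots*, whose edges to goods have weight $w_i\eta+\lambda(p-1)$. Any two of her inner slots are joined by an edge of weight $2w_i\eta$.
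- She also has $m$ *outer slots*. The edges of the $j$-th one have weight $w_i\sigma_j+\lambda(p-1)$.

Inner and outer slots are called *free*. A matching $K$ is *admissible* if it covers all fixed slots. Let $h(K)_i$ be the number of goods that $K$ matches to slots of $i$. The vector $h(K)$ is realizable.

Let $D=\lceil n(p(m+2)+1)\rceil$. We take $D+1$ equally spaced prices from $\bar w/(p(m+2))$ to $\bar w$. For each price, we compute an admissible matching $K_\lambda$ whose weight is within $\bar w/4$ of the maximum. This is done by rounding the weights and applying (F1). We put $Q_\lambda=P_\lambda(h(K_\lambda))$, and select consecutive prices $\lambda<\lambda'$ with
$$|Q_\lambda|>m\ge|Q_{\lambda'}|.$$

### Phase 3: Interpolating

Let $h'=h(K_{\lambda'})$. Let $K'$ be a heaviest admissible matching of $\Gamma_\lambda$ with $h(K')=h'$; the proof of Lemma 3 constructs it. Lemma 5 gives a sequence of admissible matchings $K_0=K_\lambda,K_1,\dots,K_r=K'$.

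We list the profiles $P_\lambda(h(K_0)),\dots,P_\lambda(h(K_r))$. We continue the list from $P_\lambda(h')$ to $Q_{\lambda'}$ by moving the numbers $\ell_i$ towards their values in $Q_{\lambda'}$, one unit at a time. The first feasible profile in the list is the candidate for the current guess.

The algorithm returns the best candidate, comparing values up to an additive error of $\varepsilon$.

## 5 Correctness

Fix the guess that agrees with an optimal profile $(h^*,\ell^*)$, and assume that there is a small agent. Write $\omega(K)$ for the weight of an edge set $K$.

**Lemma 3.** *There is a constant $c'_\lambda$ such that, for every realizable $h$, the largest weight of an admissible matching $K$ in $\Gamma_\lambda$ with $h(K)=h$ is $\widehat L_\lambda(h)-c'_\lambda$. Every edge has weight at most $2p\bar w$.*

*Proof.* All slots of an agent are adjacent to the same goods, so we can treat the agents separately. Suppose a small agent $i$ places her $h_i$ goods in $a$ inner slots and $b$ outer slots. By Lemma 2(b), she does best to use the first $b$ outer slots and to pair up her unused inner slots as far as possible. Her edges then weigh
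$$\lambda(p-1)h_i+w_i\Big(\eta t-\eta\cdot\mathbf 1[t-a\text{ odd}]+\sigma_1+\dots+\sigma_b\Big).$$
If $t\ge1$, every $\sigma_j$ is at most $-\eta$, so the choice $a=\min\{h_i,t\}$ is optimal. If $t=0$, it is the only choice. By Lemma 2, the bracket then equals $\eta t+\widehat G_{U_i}(h_i)-\widehat G_{U_i}(t)$. Summing over the small agents proves the first claim.

Replacing a heavy good by a light one divides the utility by at most $p$ and keeps the number of goods. By (1) and Lemma 1,
$$w_i\big(\widehat G_{U_i}(j+1)-\widehat G_{U_i}(j)\big)+\lambda(p-1)\le w_i(\ln p+2d(p))\le pw_i$$
for all $j\ge0$. Here we used $d(p)\le1/2$ and $1+\ln p\le p$. Each $\sigma_j$ is such an increment of $\widehat G_{U_i}$, and so is $\eta$ when $t\ge1$. The bound on the edge weights follows. $\square$

**Lemma 4.** *Phase 2 finds prices $\lambda<\lambda'$ as required.*

*Proof.* At the lowest price, some small agent has $U_i=p(m+2)$. By (2) her utility exceeds $U_i-1$, so she alone uses more than $m$ goods.

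At the highest price $\bar w$, all small agents have $U_i\le1$. If one of them had $h_i\ge2$, dropping a heavy edge would raise $\widehat L_{\bar w}$ by at least $\bar w(1-\ln2)>\bar w/4$. By Lemma 3, this contradicts the choice of $K_{\bar w}$. Hence $h_i\le1$, and then the best choice of $\ell_i$ gives $h_i+\ell_i=1$. Each small agent uses at least one good in the optimal profile, so $|Q_{\bar w}|\le m$.

Some pair of consecutive prices therefore has the required property. $\square$

**Lemma 5.** *One can compute polynomially many admissible matchings $K_0=K_\lambda,\dots,K_r=K'$ of $\Gamma_\lambda$ such that, for all $j$,*
$$\omega(K_j)\ge\omega(K')-(8p+\tfrac14)\bar w\qquad\text{and}\qquad\|h(K_{j+1})-h(K_j)\|_1\le6.$$

*Proof.* The components of $K_\lambda\oplus K'$ are paths and cycles. Cut them at all free slots into *segments*. List the segments component by component, in their order along each component. Let $S_j$ be the union of the first $j$ segments, and put
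$$E_j=K_\lambda\oplus S_j,\qquad E'_j=K'\oplus S_j.$$

At a good or a fixed slot, the set $E_j$ agrees with $K_\lambda$ or with $K'$. The same holds at all free slots except at most two, namely the ends of the flipped part of the current component. These may have degree two. Deleting one edge at each such slot uncovers no fixed slot, because fixed slots are adjacent only to goods. We obtain an admissible matching $K_j\subseteq E_j$ with
$$\omega(K_j)\ge\omega(E_j)-4p\bar w.$$

The same deletion applies to $E'_j$. Since $K_\lambda$ is nearly of maximum weight, this shows
$$\omega(E'_j)\le\omega(K_\lambda)+\bar w/4+4p\bar w.$$
The weight bound now follows from $\omega(E_j)+\omega(E_j')=\omega(K_\lambda)+\omega(K')$.

A segment contains at most two edges at free slots. At most two edges are deleted from each of $E_j$ and $E_{j+1}$. This gives the bound on the degrees. $\square$

**Theorem 2.** *For every fixed rational $p>1$ and $\varepsilon'>0$, NSW in $\{1,p\}$-instances with arbitrary entitlements can be approximated within $e^{4d(p)+\varepsilon'}$ in polynomial time.*

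*Proof.* Write $d=d(p)$. We first show that all profiles listed in Phase 3 have a large value of $L_\lambda$.

The optimal profile is feasible, so $L_{\lambda'}(P_{\lambda'}(h^*))\ge L_{\lambda'}(h^*,\ell^*)\ge F^*$. Lemma 3 and two applications of (4) give
$$L_{\lambda'}(Q_{\lambda'})\ge F^*-2d-\varepsilon/4.$$
By (2), the size of $Q_{\lambda'}$ differs from $m$ by at most $D$. Also $\lambda'-\lambda\le\bar w/D$. Therefore
$$L_\lambda(Q_{\lambda'})\ge F^*-2d-5\varepsilon/4.\tag{5}$$

The payoff (1) is concave in $\ell_i$, and $P_\lambda(h')$ maximizes it for every small agent. Hence every listed profile from $P_\lambda(h')$ to $Q_{\lambda'}$ also satisfies the bound (5).

For the earlier profiles, (4) and Lemmas 3 and 5 give
$$\begin{aligned}L_\lambda\big(P_\lambda(h(K_j))\big)&\ge\omega(K_j)+c'_\lambda-d\\&\ge\widehat L_\lambda(h')-d-(8p+\tfrac14)\varepsilon\\&\ge L_\lambda(P_\lambda(h'))-2d-(8p+\tfrac14)\varepsilon.\end{aligned}$$
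So every listed profile $P$ satisfies
$$L_\lambda(P)\ge F^*-4d-10p\varepsilon.$$

Next we compare consecutive sizes. By (2), the best $\ell_i$ is within 1 of $\max\{U_i-ph_i,0\}$. Changing $h_i$ by one thus changes $h_i+\ell_i$ by at most $p+3\le4p$. By Lemma 5, consecutive listed profiles differ in size by at most $24p$.

The list starts with an infeasible profile and ends with a feasible one. The candidate $P$ therefore has $m-24p\le|P|\le m$. Since $\lambda\le\varepsilon$,
$$F(P)=L_\lambda(P)+\lambda(|P|-m)\ge F^*-4d-34p\varepsilon.$$
Comparing the candidates loses at most another $\varepsilon$. Choose a rational $\varepsilon\le\varepsilon'/(35p)$.

There are $m^{O(1/\varepsilon)}$ guesses and polynomially many prices. Every graph has polynomial size, because $t<m+3$. Finding $t$ and the best $\ell_i$ requires comparing values of $g_U$ at rational points, which takes polynomial time by (F2). $\square$

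## 6 Exact Optimization for Half-Integral Instances

In this section $2p$ is an integer. Call a vector of utilities *attainable* if it belongs to a feasible profile.

**Lemma 6.** *In polynomial time, one can decide whether a vector $x\in(0,pm]^n$ is attainable and, if it is, find a feasible profile for it.*

*Proof.* We need $x_i-ph_i\in\mathbb Z_{\ge0}$. Reject if no $h_i\ge0$ satisfies this, and otherwise let $t_i$ be the largest such $h_i$. If $p$ is an integer, the permitted degrees are $0,\dots,t_i$. If not, they are $t_i,t_i-2,\dots$. The size of the profile is $\sum_ix_i-(p-1)\sum_ih_i$, so we must maximize $\sum_ih_i$.

Give agent $i$ exactly $t_i$ slots, joined to her heavy goods by edges of weight 1. If $p$ is not an integer, also join her slots pairwise by edges of weight 0, and require that all slots be covered. Apply (F1). $\square$

The next lemma is the key exchange property.

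**Lemma 7.** *Let $P=(h,\ell)$ and $P'=(h',\ell')$ be full profiles with utility vectors $x$ and $x'$. There are at most $2m$ vectors $z^1,\dots,z^r$ with sum $x'-x$ such that, for every $j$:*

*(a) $x+z^j$ is attainable;*

*(b) $\|z^j\|_1\le16p^2$;*

*(c) for every $i$, the number $z^j_i$ is zero or has the sign of $x'_i-x_i$.*

*Proof.* We split the difference of the profiles into atoms, link the atoms into chains, and group the chains.

*Atoms.* For each agent $i$, we write $(a,b)=(h'_i-h_i,\ \ell'_i-\ell_i)$ as a sum of *atoms* of three kinds:

- *unit* atoms $\pm(0,1)$;
- *single* atoms $\pm(1,-j)$, with $0\le j\le\lceil p\rceil$;
- *double* atoms $\pm(2,-2p)$.

We require that no atom change $h_i$, $\ell_i$ or $x_i$ in the direction opposite to the total change, and that no atom change one of these quantities if its total change is zero. By symmetry assume $a\ge0$.

If $b\ge0$, use atoms $(1,0)$ and $(0,1)$.

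If $b<0\le pa+b$, subtract atoms $(2,-2p)$ as long as the first coordinate stays non-negative and the second stays non-positive. The remainder $(a_1,b_1)$ has $|b_1|\le pa_1$. It also has $a_1\le1$ or $|b_1|\le2p-1\le2\lfloor p\rfloor$. In either case it is a sum of $a_1$ atoms $(1,-j)$ with $0\le j\le\lfloor p\rfloor$.

If $pa+b<0$, use $\lfloor a/2\rfloor$ atoms $(2,-2p)$ and, if $a$ is odd, one atom $(1,-\lceil p\rceil)$. Complete the sum with atoms $(0,-1)$.

In total there are at most $2m$ atoms. A unit or single atom changes the size and the utility by at most $p$ each. A double atom changes the size by $\pm(2p-2)$ and leaves the utility unchanged.

*Chains.* Realize $h$ and $h'$, and take the path decomposition of Section 2.2. Attach the $|h_i'-h_i|$ path ends at agent $i$ to her atoms, one to each single atom and two to each double atom. This defines a graph of maximum degree two on the atoms and the paths. Call a component that contains an atom a *chain*. Each unit atom is a chain by itself.

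Applying any set of chains to $P$ gives a profile. Indeed, flipping their paths realizes the new degrees, and each $\ell_i$ and $x_i$ stays between its values in $P$ and $P'$.

A chain contains at most two single atoms. Two consecutive double atoms in a chain are joined by a path between two agents, so they have opposite signs. All but at most one of the double atoms therefore cancel in the size. Hence a chain changes the size by an integer of absolute value less than $4p$. It changes $x$ by at most $2p$ in the $\ell_1$-norm.

*Groups.* The size changes of all chains sum to zero. Order the chains by taking a negative change when the partial sum is positive, a positive change when it is negative, and any change when it is zero. All partial sums are then integers in $(-4p,4p)$.

If there are more than $8p$ chains, two of the first $8p+1$ partial sums coincide. This gives a nonempty group of at most $8p$ chains with total size change zero. Remove it and repeat, treating the last at most $8p$ chains as one group.

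Each group turns $P$ into a full profile. The utility changes of the groups are the required vectors $z^j$. $\square$

**Theorem 3.** *For every fixed $p>1$ with $2p\in\mathbb Z$, an allocation of maximum NSW in $\{1,p\}$-instances with arbitrary entitlements can be computed in polynomial time.*

*Proof.* Start with any full profile, and let $x$ be its utility vector. Using Lemma 6, find the best attainable half-integral vector within $\ell_1$-distance $16p^2$ of $x$. There are $n^{O(p^2)}$ candidates. If the best one is no better than $x$, stop. Otherwise take a feasible profile for it, increase $\ell_1$ until the profile is full, and repeat.

Write $F(x)=\sum_iw_i\ln x_i$. Apply Lemma 7 to the current profile and an optimal full profile. Concavity of the logarithm and part (c) of that lemma give
$$F^*-F(x)\le\sum_{j=1}^r\big(F(x+z^j)-F(x)\big).$$
The algorithm therefore stops only at an optimum, and each step multiplies the gap $F^*-F(x)$ by at most $1-1/(2m)$. The initial gap is at most $\ln(pm)$.

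Any two candidates in one step differ in $O(p^2)$ coordinates, so (F2) lets us compare them in polynomial time. It also shows that a positive gain, and hence a positive gap, is at least $2^{-\mathrm{poly}}$, where the polynomial is in the input length. The number of steps is thus polynomial. $\square$

## 7 Hardness of Approximation

Both reductions start from an instance of (F4). They have one agent for each triple, so $n=|T|\le Bq$, and all entitlements are equal. We may restrict attention to allocations that assign all goods and give every agent positive utility.

### 7.1 Two Values

Suppose $2p\notin\mathbb Z$, and let $\sigma=\|p\|\in(0,\tfrac12)$. Choose $s\in\{-1,1\}$ with $p-s\sigma\in\mathbb Z$, and put
$$x_0=\lceil3p\rceil+1,\qquad x_3=x_0+s(3\sigma-1).$$
Then $|x_3-x_0|<1$, and $x_3-3p$ is a positive integer. Choose $U$ between $x_0$ and $x_3$ such that $g_U(x_0)=g_U(x_3)$, taking $U=x_0$ if the two points coincide. Call this common value $g^*$. Note that $U\le6p$. Let $\beta=d(p)/392$.

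**Lemma 8.** *Let $x>0$ lie in $ph+\mathbb Z$. Then $g_U(x)\le g^*$ if $h\in\{0,3\}$, and $g_U(x)\le g^*-\beta$ if $h\in\{1,2\}$.*

*Proof.* If $x>x_0+2$, subtracting 1 from $x$ increases $g_U(x)$. We may thus assume $x\le x_0+2\le7p$.

Put $y=s(x-x_0)\in h\sigma+\mathbb Z$, and let
$$\Pi=(x-x_0)(x-x_3)=y\,(y+1-3\sigma).$$
The roots $0$ and $3\sigma-1$ of this quadratic are less than 1 apart. If $h\in\{0,3\}$, then $y$ differs from a root by an integer, so $\Pi\ge0$.

If $h\in\{1,2\}$, the consecutive points $h\sigma-1$ and $h\sigma$ enclose both roots. At these two points, $\Pi$ takes the values $\sigma(1-2\sigma)$ and $2\sigma(1-\sigma)$ in some order. Since $\|2p\|=\min\{2\sigma,1-2\sigma\}$, we obtain
$$\Pi\ge\sigma(1-2\sigma)\ge\|2p\|/4.$$

On $(0,7p]$ we have $g_U''\le-1/(49p^2)$. The function $g_U(x)+(x-x_0)(x-x_3)/(98p^2)$ is therefore concave there. It equals $g^*$ at $x_0$ and $x_3$, and has derivative zero at $x_0$ if these points coincide. So it is at most $g^*$ wherever $\Pi\ge0$. This gives $g_U(x)\le g^*-\Pi/(98p^2)$, and the lemma follows. $\square$

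**Theorem 4.** *If $2p\notin\mathbb Z$, it is NP-hard to approximate NSW in $\{1,p\}$-instances within a factor below $\exp\big(\gamma\,d(p)/(392B)\big)$.*

*Proof.* Create one good for each of the $3q$ elements. It is heavy exactly for the triples that contain it. Add $q(x_3-3p)+(n-q)x_0$ goods that are light for everyone.

An allocation with $H\le3q$ heavy edges has total utility $m+(p-1)H$. Hence
$$\sum_i\ln u_i(A_i)=\sum_ig_U(u_i(A_i))+\frac{m+(p-1)H}{U}.\tag{6}$$

Suppose there are $q$ disjoint triples. Give each of these agents her three elements and $x_3-3p$ light goods. Give every other agent $x_0$ light goods. Then (6) equals
$$W=ng^*+\frac{m+3q(p-1)}{U}.$$

Now suppose there are at most $(1-\gamma)q$ disjoint triples. Consider any allocation, and let $R$ be the number of agents with one or two heavy edges. The agents with three heavy edges are disjoint triples, so $H\le3(1-\gamma)q+2R$. It follows that
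$$R+(3q-H)\ge\gamma q.$$
Also $(p-1)/U\ge\sigma/(6p)\ge\beta$. By Lemma 8, the right side of (6) is at most
$$W-\beta R-\beta(3q-H)\le W-\beta\gamma q.$$
Dividing by $n\le Bq$ gives the claimed gap. $\square$

### 7.2 Three Values

**Theorem 5.** *Let $0\le a<b<c$ be rational and $\tau=\min\{1-a/b,\ 1-b/c\}$. It is NP-hard to approximate NSW in $\{a,b,c\}$-instances within a factor below $\exp\big(\gamma\tau/(8B)\big)$.*

*Proof.* Scale so that $b=1$. Then $a\le1-\tau$ and $1/c\le1-\tau$.

Create one *element good* for each element of $X\cup Y$. For each $z\in Z$, create $\deg(z)-1$ *tokens* of type $z$, where $\deg(z)$ is the number of triples that contain $z$. Agent $(x,y,z)$ values $x$ and $y$ at 1, the tokens of type $z$ at $c$, and all other goods at $a$. Her *intended bundles* are $\{x,y\}$ and any single token of type $z$.

For the analysis, let $\xi=\tau/8$. Give each element good the price $\pi=\ln2-\xi$ and each token the price $\pi'=\ln(2c)-2\xi$. Define the *regret* of agent $i$ for a bundle $S$ as
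$$r_i(S)=\mathrm{price}(S)-\ln u_i(S)+\ln2-2\pi.$$
Intended bundles have regret zero. We claim that every other nonempty bundle has regret at least $\xi$. Suppose it contains $j$ tokens and $k$ element goods.

- If $j=0$ and $k=1$, the utility is at most 1. The regret is at least $\ln2-\pi=\xi$.
- If $j=0$ and $k=2$, the utility is at most $2-\tau$. The regret is at least $\tau/2$.
- If $j=0$ and $k\ge3$, the utility is at most $k\le2(3/2)^{k-2}$. The regret is at least $\pi-\ln(3/2)=\ln(4/3)-\xi>\xi$.
- If $j=1$ and $k=0$, the token has value $a$. The regret is at least $\ln c\ge\tau$.
- In the remaining cases, $j\ge1$ and $j+k\ge2$. The utility is at most $jc+k\le c\,2^{j-1}(1+1/c)^k$. The regret is thus at least
$$(j-1)(\ln c-2\xi)+k\Big(\ln\frac{2}{1+1/c}-\xi\Big).$$
The two coefficients are at least $\tau-2\xi$ and $\tau/2-\xi$, and both of these exceed $\xi$.

This proves the claim. When all goods are allocated, $\sum_i\ln u_i(A_i)$ equals a constant minus the total regret.

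If there are $q$ disjoint triples, give these agents their two element goods and give every other agent a token of her type. This allocates all goods with total regret zero.

Conversely, suppose that $R$ agents do not receive intended bundles. For at least $q-R$ elements $z$, all agents containing $z$ receive intended bundles. There are only $\deg(z)-1$ tokens of type $z$, so one of these agents holds her two element goods. Choosing one such agent for each of these $z$ gives at least $q-R$ disjoint triples.

If there are at most $(1-\gamma)q$ disjoint triples, we conclude that $R\ge\gamma q$. The total regret is then at least $\xi\gamma q$. Dividing by $n\le Bq$ proves the theorem. $\square$

## 8 Approximation for General Value Sets

We first record the binary case, which is known [22].

**Observation 9.** *NSW in $\{0,1\}$-instances with arbitrary entitlements can be maximized in polynomial time.*

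*Proof.* Give agent $i$ slots $(i,1),\dots,(i,m)$, each adjacent to the goods that she values. Slot $(i,1)$ has infinite weight, and slot $(i,k)$ has weight $w_i\ln\frac{k}{k-1}$ for $k\ge2$. The sets of slots that can be matched form a transversal matroid. Each agent's weights decrease with $k$, so the matroid greedy algorithm gives an optimal allocation. The weights are sorted using (F2). $\square$

*Proof of Theorem 1.* Write $\Delta=\Delta(V)$.

Part (b) follows with $\kappa=\gamma/(392B)$. The maximum that defines $\Delta$ is attained by a pair or a triple of values in $V$, and we apply Theorem 4 or Theorem 5 to these values.

For part (a), we distinguish three cases.

*Case $\Delta=0$.* Then $|V|\le2$. The case $V=\{0\}$ is trivial. Otherwise, after scaling, $V$ is contained in $\{0,1\}$ or in $\{1,p\}$ with $2p\in\mathbb Z$. Observation 9 or Theorem 3 gives an optimal allocation.

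*Case $\Delta\ge1/5$.* By (F3) we can achieve the ratio $e^{2/5}\le e^{2\Delta}$.

*Case $0<\Delta<1/5$.* Let $a=\min V$ and $c=\max V$. By the definition of $\Delta$, every other $b\in V$ satisfies $a/b\ge1-\Delta$ or $b/c\ge1-\Delta$. Replace $b$ by $a$ in the first case and by $c$ in the second.

This changes the NSW of every allocation by a factor between $1-\Delta$ and $(1-\Delta)^{-1}$. Working with the rounded instance therefore loses a factor of at most $(1-\Delta)^{-2}\le e^{5\Delta/2}$.

If $a=0$, solve the rounded instance by Observation 9. Otherwise $d(c/a)\le\Delta$, and Theorem 2 with $\varepsilon'=\Delta/2$ solves it within $e^{9\Delta/2}$. The overall ratio is at most $e^{7\Delta}$. $\square$
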